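\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\ti}{\times}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{A short proof of bundle switching in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammerlindl showed that a partially hyperbolic diffeomorphism which preserves
an orientation of a one-dimensional stable bundle occurs as the dynamics on a
center-unstable hypersurface of a dynamically incoherent system. We give a
short proof, in which partial hyperbolicity comes from one sign computation
and incoherence from one differential inequality. The same argument gives his
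versions of the theorem for Anosov flows and for stable bundles which split
into lines.
\end{abstract}

\maketitle

\section{Introduction}

One of the first questions to ask about a partially hyperbolic system is
whether its invariant bundles are tangent to foliations. This paper concerns a
general way of producing systems for which they are not.

A $C^1$ diffeomorphism $f$ of a closed Riemannian manifold is
\emph{partially hyperbolic} if the tangent bundle has a continuous invariant
splitting $E^s\oplus E^c\oplus E^u$ such that, for some $k\ge1$,
\[
  \|Df^kv^s\|<1<\|Df^kv^u\|
  \quad\text{and}\quad
  \|Df^kv^s\|<\|Df^kv^c\|<\|Df^kv^u\|
\]
whenever $v^s,v^c,v^u$ are unit vectors of the respective bundles at a common
point. It is \emph{dynamically coherent} if $E^{cs}=E^s\oplus E^c$ and
$E^{cu}=E^c\oplus E^u$ are both tangent to invariant foliations. A
\emph{cu-submanifold} is a compact embedded submanifold whose tangent spaces
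are the fibers of $E^{cu}$.

F.~Rodriguez Hertz, J.~Rodriguez Hertz and Ures \cite{RHRHU} found the first
incoherent system with one-dimensional center. It acts on $\bbT^3$ and has a
cu-torus carrying a linear Anosov map. Hammerlindl \cite{Ham23} proved that
much more general dynamics can take the place of this linear map.

\begin{thm}\label{thm:one}
Let $g$ be a partially hyperbolic diffeomorphism of $M$ whose stable bundle is
a line bundle with a $g$-invariant orientation. Then $M\ti S^1$ carries a
partially hyperbolic diffeomorphism $f$ with the following properties:
\begin{enumerate}
\item $M\ti\{0\}$ is a cu-submanifold;
\item $f(x,0)=(g(x),0)$ for every $x\in M$;
\item no foliation, invariant or not, is tangent to $E^{cu}_f$, so $f$ is
dynamically incoherent.
\end{enumerate}
\end{thm}

Our purpose is to give a short proof. The map $f$ is a skew product over a
north--south map of the circle. Near the attracting fiber, the direction of
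the circle is stable. Near the repelling fiber, it is part of the center. This
exchange of roles is called \emph{bundle switching} in \cite{Ham23}. We write
down $E^s_f$ near the attractor and $E^{cu}_f$ near the repeller, and spread
both by the dynamics. The main point is to check that they are transverse on
one fundamental domain. The sign found in this check is also what causes
incoherence.

The proof also yields the other two main theorems of \cite{Ham23}. Call $f$
\emph{absolutely partially hyperbolic} if there are constants $\eta<1<\mu$ and
$k\ge1$ with
\[
  \|Df^kv^s\|<\eta<\|Df^kv^c\|<\mu<\|Df^kv^u\|
\]
for all unit vectors in the respective bundles.

\begin{thm}\label{thm:flow}
Let $\phi$ be an Anosov flow on $M$, generated by a $C^1$ vector field, whose
strong stable bundle is an oriented line bundle. For $g=\phi_1$, the map in
Theorem~\ref{thm:one} can be chosen absolutely partially hyperbolic.
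\end{thm}

\begin{thm}\label{thm:multi}
Let $g$ be a partially hyperbolic diffeomorphism of $M$ whose stable bundle is
a dominated sum of $d$ invariant line bundles, each with a $g$-invariant
orientation. Then $M\ti\bbT^d$ carries a partially hyperbolic diffeomorphism
$f$ with properties (1)--(3) of Theorem~\ref{thm:one}.
\end{thm}

Several ingredients come from earlier work. For a linear toral automorphism,
\cite{RHRHU} constructs one bundle from each end, compares the two on a
fundamental domain, and bounds the slope of the center by a power of the
distance to the attractor. That paper uses explicit solutions of a
cohomological equation, which depend on linearity. Transversality along
wandering orbits is a classical device, going back at least to Franks and
Williams \cite{FW}; see also \cite{Ham18,BGHP}. From \cite{Ham23} we take the
use of a smooth flow $\sig_t$ approximating the stable direction, switched on
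across two fundamental domains, and the idea of intersecting a putative
foliation with a stable leaf times an interval. Changing the speed of the
Anosov flow in Theorem~\ref{thm:flow}, and the induction with double covers in
Theorem~\ref{thm:multi}, are also ideas from that paper.

The proof in \cite{Ham23} tracks vectors through four cone families, applies
an extension theorem for dominated splittings from \cite{Ham18} twice, and
then estimates the lengths of curves falling towards the attractor. Three
changes remove these steps. First, our fiber maps are the conjugates
$\sig_t\circ g\circ\sig_{-t}$ rather than the compositions $\sig_t\circ g$, so
their splittings are explicit. Second, we test transversality by evaluating a
single one-form on the derivative of $f^{-2}$. Third, we obtain incoherence by
differentiating a power of the circle coordinate along a vector field. No
result of \cite{Ham18} or \cite{Ham23} is assumed.

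Sections~\ref{sec:construction} and~\ref{sec:incoherent} contain the whole
proof of Theorem~\ref{thm:one}. Theorem~\ref{thm:flow} is proved in
Section~\ref{sec:flows}, and Theorem~\ref{thm:multi} in
Sections~\ref{sec:high} and~\ref{sec:multi}.

\section{The construction}\label{sec:construction}

For a linear map $B$, write $m(B)=\min_{\|v\|=1}\|Bv\|$. A continuous
invariant bundle $E$ is \emph{contracted} if $\|Df^n|_E\|\to0$ and
\emph{expanded} if $m(Df^n|_E)\to\infty$. A continuous invariant splitting is
\emph{dominated}, written $E\oplus_<F$, if $\|Df^n|_E\|/m(Df^n|_F)\to0$. These
limits are uniform in the base point, and hence exponential. We use the stable
manifold theorem \cite{HPS} and two textbook facts
\cite[Appendix~B]{BDV}, \cite[\S2]{CP}.
\begin{itemize}
\item[(D1)] If $E\oplus_<F$ and $E'\oplus_<F'$ are dominated splittings over a
compact invariant set and $\dim E\le\dim E'$, then $E\subset E'$ and
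$F\supset F'$.
\item[(D2)] Having a dominated splitting $E\oplus_<F$, with $F$ expanded and
of a given dimension, is a $C^1$-open condition on a diffeomorphism.
\end{itemize}

Let $g$ be as in Theorem~\ref{thm:one}. Replacing $\|v\|^2$ by
$\sum_{0\le j<k}\|Dg^jv\|^2$, we may assume that $\|Dg|_{E^s_g}\|<1$. Let $e$
be the positive unit vector field in $E^s_g$. Let $\omega$ be the continuous
one-form with kernel $E^{cu}_g$ and $\omega(e)=1$. Then
\[
  Dg\,e(x)=a(x)\,e(gx)
  \quad\text{and}\quad
  \omega\circ Dg=a\,\omega,
  \qquad\text{where } 0<a<1 .
\]
Choose a smooth vector field $X$ so $C^0$-close to $e$ that
\begin{equation}\label{eq:Y}
  Y(x):=X(g^{-1}x)-Dg^{-1}X(x)
  \quad\text{satisfies}\quad \omega(Y(x))<0
\end{equation}
for all $x$. This is possible because, with $e$ in place of $X$, the value
would be $1-1/a(g^{-1}x)<0$. Let $\sig_t$ be the flow of $X$ and put
\[
  g_t=\sig_t\circ g\circ\sig_{-t}.
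\]
The partially hyperbolic splitting of $g_t$ is the image under $D\sig_t$ of
that of $g$. Note that $Y(x)$ is the derivative of $t\mapsto g_t^{-1}(x)$ at
$t=0$.

View $S^1$ as $[-2,2]$ with its endpoints identified, and fix
$0<\lam<\min m(Dg)$. In particular $\lam<1$. Choose
\begin{itemize}
\item a smooth diffeomorphism $h$ of $S^1$ whose only fixed points are $0$ and
$2$, with $h(z)=\lam z$ on $[-1,1]$ and $h'(2)=1$;
\item a smooth even function $\tau$ on $S^1$ with $\tau=0$ for $|z|\le\lam^2$,
$\tau=1$ for $|z|\ge1$, and $\tau'>0$ on $(\lam^2,1)$.
\end{itemize}
For a small $\ep>0$, define
\[
  f(x,z)=\bigl(g_{\ep\tau(z)}(x),\,h(z)\bigr).
\]
Property (2) of the theorem holds, since $\tau(0)=0$. Consider the following
subsets of $M\ti S^1$:
\begin{gather*}
  A=\{z=0\},\qquad R=\{z=2\},\\
  U=\{|z|\le\lam^2\},\qquad V=\{|z|\ge1\},\qquad
  K=\{\lam^3\le|z|\le\lam^2\}.
\end{gather*}
Every orbit outside $A\cup R$ travels from $R$ to $A$ and meets $K$. We have
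$f=g\ti h$ on $U\supset f(U)$, and $f=g_\ep\ti h$ on $V\supset f^{-1}(V)$. So
$Df$ preserves the splittings $E\oplus F_0$ over $U$ and $E_0\oplus F$ over
$V$, where
\begin{equation}\label{eq:bundles}
\begin{aligned}
  E&=0\ti\bbR, & F_0&=TM\ti0 &&\text{over }U,\\
  E_0&=E^s_{g_\ep}\ti0,\qquad & F&=E^{cu}_{g_\ep}\ti\bbR\qquad &&\text{over }V.
\end{aligned}
\end{equation}
Extend $E$ by backward iteration to a continuous invariant bundle on the
complement of $R$. Extend $F$ by forward iteration to one on the complement of
$A$. The formula for $F$ remains valid on $f(V)=\{|z|\ge\lam\}$. Finally, set
$E=E_0$ on $R$ and $F=F_0$ on $A$.

\begin{lemma}\label{lem:sign}
If $\ep$ is small, then $E$ and $F$ are complementary at every $(x,z)\in K$.
Moreover, the unique vector of $F$ lying in $(e(x),0)+E$ has a nonzero
$\bbR$-component with the same sign as $z$.
\end{lemma}

\begin{proof}
Define the $C^1$ map $\Gamma(x,s,t)=g_t^{-1}(g_s^{-1}(x))$, and the one-form
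$\omega_\ep=\omega\circ D\sig_{-\ep}$, whose kernel is $E^{cu}_{g_\ep}$. If
$\ep$ is small, then
\begin{equation}\label{eq:signs}
  \omega_\ep(D_x\Gamma\,e)>0,\qquad
  \omega_\ep(\partial_s\Gamma)<0,\qquad
  \omega_\ep(\partial_t\Gamma)<0
\end{equation}
for all $x\in M$ and $s,t\in[0,\ep]$. Indeed, by compactness it suffices to
check this at $s=t=\ep=0$. There the three vectors are $Dg^{-2}e(x)$,
$Dg^{-1}Y(x)$ and $Y(g^{-1}x)$. The signs follow from \eqref{eq:Y}, because
$Dg^{-1}$ preserves the sign of $\omega$.

For $(x,z)\in K$, the point
\[
  f^{-2}(x,z)=\Bigl(\Gamma\bigl(x,\ep\tau(z/\lam),\ep\tau(z/\lam^2)\bigr),\;
  z/\lam^2\Bigr)
\]
lies in $f(V)$. Therefore a vector $(u,v)$ at $(x,z)$ belongs to $F$ exactly
when
\begin{equation}\label{eq:test}
  D_x\Gamma\,u+v\,w\in E^{cu}_{g_\ep},
  \qquad
  w=\frac{\ep}{\lam}\,\tau'\Bigl(\frac z\lam\Bigr)\partial_s\Gamma
   +\frac{\ep}{\lam^2}\,\tau'\Bigl(\frac z{\lam^2}\Bigr)\partial_t\Gamma .
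\end{equation}
Each of these two values of $\tau'$ is zero or has the sign of $z$. They are
not both zero, since $|z|/\lam$ or $|z|/\lam^2$ lies in $(\lam^2,1)$. By
\eqref{eq:signs}, $\omega_\ep(w)$ is nonzero and has the sign of $-z$. Hence
$(0,1)\notin F$, which is the first claim. Also, $(e,v)\in F$ exactly when
$v=-\omega_\ep(D_x\Gamma\,e)/\omega_\ep(w)$, which gives the second.
\end{proof}

The inequalities of partial hyperbolicity now only have to be checked on
$A\cup R$, by the following standard observation (compare \cite[\S2]{Ham18}).

\begin{lemma}\label{lem:spread}
Let $f$ be any diffeomorphism of $M\ti S^1$ covering $h$. Let $r_n$ be
positive continuous functions with $r_{n+j}\le(r_n\circ f^j)\,r_j$. If
$r_n\to0$ uniformly on $A\cup R$, then $r_n\to0$ uniformly on $M\ti S^1$.
\end{lemma}

\begin{proof}
For some $k$ we have $r_k<1/2$ on $A\cup R$, and so on a neighborhood of it.
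There is $\ell$ such that no orbit has more than $\ell$ points outside this
neighborhood. If $C\ge1$ bounds $r_1,\dots,r_k$, then
$r_n\le C^{\ell+1}\,2^{\ell-\lfloor n/k\rfloor}$.
\end{proof}

\begin{prop}\label{prop:ph}
For small $\ep$, the map $f$ is partially hyperbolic with $E^s_f=E$ and
$E^{cu}_f=F$. In particular, $A$ is a cu-submanifold.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sign} and invariance, $E$ and $F$ are complementary
everywhere. We show that they are continuous at $A$ and $R$. As $n\to\infty$,
\begin{equation}\label{eq:ends}
  \sup_{U}\frac{\|Df^n|_E\|}{m(Df^n|_{F_0})}\to0
  \qquad\text{and}\qquad
  \sup_{f^{-n}(V)}\frac{\|Df^n|_{E_0}\|}{m(Df^n|_F)}\to0 .
\end{equation}
The first limit holds because $\lam<m(Dg)$. The second holds because
$E^s_{g_\ep}$ is exponentially contracted and dominated by $E^{cu}_{g_\ep}$,
while $h'$ tends uniformly to $1$ along backward orbits in $V$.

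Over the compact set $K$, the bundle $F$ is the graph of a bounded family of
linear maps $\theta:F_0\to E$. Over $f^n(K)$ it is the graph of
$Df^n\circ\theta\circ Df^{-n}$, which tends uniformly to zero by
\eqref{eq:ends}. So $F$ is continuous at $A$. Likewise, over the closure of
$V\setminus f^{-1}(V)$, the bundle $E$ is the graph of a bounded family of
maps $E_0\to F$. Iterating backwards shows that $E$ is continuous at $R$.

Over $A\cup R$, the splitting $E\oplus F$ is dominated and $E$ is contracted.
By Lemma~\ref{lem:spread}, both statements hold everywhere.

It remains to find the unstable bundle. The product $g\ti h$ preserves the
splitting $(E^{cs}_g\ti\bbR)\oplus(E^u_g\ti0)$, whose second summand is
expanded. This splitting is dominated over $A\cup R$, where $h'\le1$, and
hence everywhere by Lemma~\ref{lem:spread}. Since $f\to g\ti h$ in the $C^1$
topology as $\ep\to0$, (D2) gives a dominated splitting
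$E^{cs}_f\oplus_<E^u_f$ of the same dimensions with $E^u_f$ expanded. By (D1),
$E\oplus(F\cap E^{cs}_f)\oplus E^u_f$ is a partially hyperbolic splitting
whose center-unstable bundle is $F$.
\end{proof}

\section{Dynamical incoherence}\label{sec:incoherent}

We now prove property (3). At each $(x,z)\in U$, let $Z$ be the unique vector
of $F$ lying in $(e(x),0)+E$, and let $v$ be its $\bbR$-component. The vector
field $Z$ is continuous and nonvanishing. Invariance of $E$ and $F$ gives
$Df\,Z=a\,Z\circ f$, and therefore
\[
  v\circ f=\lam v/a .
\]
Since $\max a<1$, we can fix $\beta>0$ with $\lam^\beta\ge\max a$.

\begin{lemma}\label{lem:escape}
There is $c>0$ such that $\frac{d}{dt}|z|^\beta\ge c$ along every integral
curve of $Z$ in $U\setminus A$.
\end{lemma}

\begin{proof}
The derivative is the value of the function $\beta|z|^\beta v/z$. By
Lemma~\ref{lem:sign}, this function has a positive minimum $c$ on $K$.
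Applying $f$ multiplies it by $\lam^\beta/a\ge1$, and the forward iterates of
$K$ cover $U\setminus A$.
\end{proof}

\begin{proof}[Proof of dynamical incoherence]
Suppose that some foliation is tangent to $F$. As usual, this means a
continuous foliation whose plaques are embedded $C^1$ submanifolds tangent to
$F$. Fix $x\in M$ and a foliation chart around $(x,0)$. Let $W$ be a local
stable manifold of $g$ through $x$, and put $S=W\ti(-\lam^2,\lam^2)$. Then
\[
  TS=E^s_g\ti\bbR=\bbR Z\oplus E ,
\]
so each plaque meets $S$ transversally, in $C^1$ curves tangent to $Z$.

As $Z$ is bounded, there is $\delta>0$ such that, for all small $|z|$, the
plaque through $(x,z)$ contains a unique integral curve
$\gamma_z:[0,\delta]\to S$ of $Z$ starting at $(x,z)$, and these curves stay
in a compact part of $S$ inside the chart. Any uniform limit of them as
$z\to0$ is an integral curve of $Z$ starting at $(x,0)$ and lying in the
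plaque of that point. By the Arzel\`a--Ascoli theorem, $\gamma_z\to\gamma_0$.

On the other hand, Lemma~\ref{lem:escape} shows that the circle coordinate of
$\gamma_z(\delta)$ is at least $(c\delta)^{1/\beta}$ when $z>0$, and at most
$-(c\delta)^{1/\beta}$ when $z<0$. So $\gamma_z(\delta)$ has no limit as
$z\to0$. This contradiction completes the proof of Theorem~\ref{thm:one}.
\end{proof}

\section{Anosov flows}\label{sec:flows}

To obtain absolute partial hyperbolicity, we speed up the flow near $R$. We do
this within $V$, where it leaves the bundle $F$ unchanged.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
The map $g=\phi_1$ preserves the orientation of $E^s_\phi$, by continuity of
$\phi_t$ in $t$. Choose $X,\lam,h,\tau$ as in Section~\ref{sec:construction}.
Take an integer $N\ge1$ with $\|D\phi_N|_{E^s_\phi}\|<\lam$, and a smooth
function $\rho:S^1\to[1,N]$ equal to $1$ on $[-1,1]$ and to $N$ near $2$. Now
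define
\[
  f(x,z)=\bigl(\sig_{\ep\tau(z)}\circ\phi_{\rho(z)}\circ\sig_{-\ep\tau(z)}(x),
  \;h(z)\bigr).
\]
For $|z|\le1$ this is the map of Section~\ref{sec:construction}. On $V$ it is
$(\psi_{\rho(z)}(x),h(z))$, where $\psi_t=\sig_\ep\circ\phi_t\circ\sig_{-\ep}$
is a flow with the same splitting as $g_\ep=\psi_1$. The $z$-derivative of
$\psi_{\rho(z)}(x)$ is tangent to an orbit of $\psi$, and so lies in
$E^{cu}_{g_\ep}$. Thus $Df$ still preserves the bundles \eqref{eq:bundles},
and Lemma~\ref{lem:sign} is unaffected.

The limits \eqref{eq:ends} still hold, since $f=\psi_N\ti h$ near $R$ and a
backward orbit in $V$ spends a bounded time away from $R$. As $\ep\to0$, the
map $f$ converges in the $C^1$ topology to $(\phi_{\rho(z)}(x),h(z))$, which
preserves $(E^{cs}_\phi\ti\bbR)\oplus(E^u_\phi\ti0)$. With this map in place
of $g\ti h$, the proof of Proposition~\ref{prop:ph} applies as written. So
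does Section~\ref{sec:incoherent}, which takes place in $U$.

By (D1), the bundles $E^s_f,E^c_f,E^u_f$ are
\[
  0\ti\bbR,\ \ E^{cs}_\phi\ti0,\ \ E^u_\phi\ti0\ \text{ on }A,
  \qquad
  E^s_\psi\ti0,\ \ E^c_\psi\ti\bbR,\ \ E^u_\psi\ti0\ \text{ on }R.
\]
Choose $\eta$ with $\lam<\eta<\min m(D\phi_1)<1$, and choose $\mu>1$ below the
exponential rate of expansion of $E^u_\phi$. The four submultiplicative
sequences
\[
  \frac{\|Df^n|_{E^s_f}\|}{\eta^n},\qquad
  \frac{\eta^n}{m(Df^n|_{E^c_f})},\qquad
  \frac{\|Df^n|_{E^c_f}\|}{\mu^n},\qquad
  \frac{\mu^n}{m(Df^n|_{E^u_f})}
\]
tend uniformly to zero on $A\cup R$. Here we use the choice of $N$, the
equality $h'(2)=1$, and the fact that vectors along the flow keep norms
bounded above and below. By Lemma~\ref{lem:spread}, all four are less than $1$
everywhere for some $n=k$. This is absolute partial hyperbolicity with
constants $\eta^k<1<\mu^k$.
\end{proof}

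\section{Stable bundles of higher dimension}\label{sec:high}

The following proposition is the inductive step for Theorem~\ref{thm:multi}.

\begin{prop}\label{prop:high}
Let $g$ be partially hyperbolic with $E^s_g=L_1\oplus_<\cdots\oplus_<L_d$,
where each $L_i$ is a line bundle with a $g$-invariant orientation. For every
sufficiently small $\lam>0$, there is a partially hyperbolic diffeomorphism
$f$ of $M\ti S^1$ such that
\begin{enumerate}
\item $f(x,z)=(g(x),\lam z)$ near $M\ti\{0\}$;
\item $E^s_f$ is a dominated sum of $d$ line bundles, whose restrictions to
$M\ti\{0\}$ are $0\ti\bbR,\ L_1\ti0,\ \dots,\ L_{d-1}\ti0$;
\item no foliation is tangent to $E^{cu}_f$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose the metric as before. Let $e_i$ be the positive unit vector field in
$L_i$. Let $\omega_i$ be the one-form with $\omega_i(e_j)=\delta_{ij}$ which
vanishes on $E^{cu}_g$. Take $X$ so close to $e_1+\dots+e_d$ that \eqref{eq:Y}
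holds for every $\omega_i$, and define $f$ as in
Section~\ref{sec:construction}.

Fix $i$, and write $e=e_i$, $\omega=\omega_i$,
\[
  H=L_1\oplus\dots\oplus L_{i-1},\qquad
  G=L_{i+1}\oplus\dots\oplus L_d\oplus E^{cu}_g .
\]
In place of \eqref{eq:bundles}, use
\[
\begin{aligned}
  E&=H\ti\bbR, & F_0&=(L_i\oplus G)\ti0 &&\text{over }U,\\
  E_0&=D\sig_\ep(H\oplus L_i)\ti0,\qquad & F&=D\sig_\ep(G)\ti\bbR\qquad
  &&\text{over }V,
\end{aligned}
\]
and extend $E$ and $F$ in the same way.

We check Lemma~\ref{lem:sign} for these bundles. For small $s,t,\ep$, the
subspaces $D_x\Gamma(H)$ and $D\sig_\ep(G)$ at the point $\Gamma(x,s,t)$ are
independent, and their sum is complementary to $e$. Let $\omega'$ be the
covector which vanishes on this sum and has $\omega'(e)=1$. It depends
continuously on $(x,s,t,\ep)$ and equals $\omega$ when $s=t=\ep=0$. So
\eqref{eq:signs} holds with $\omega'$ in place of $\omega_\ep$, and
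$\omega'(w)$ is nonzero with the sign of $-z$.

The test \eqref{eq:test} now says that $(u,v)\in F$ exactly when
$D_x\Gamma\,u+vw\in D\sig_\ep(G)$. If this holds with $u\in H$, then applying
$\omega'$ gives $v=0$, and independence gives $u=0$. Counting dimensions, $E$
and $F$ are complementary. If it holds with $u\in e+H$, then
$v=-\omega'(D_x\Gamma\,e)/\omega'(w)$, which has the sign of $z$.

The limits \eqref{eq:ends} hold because $\lam<m(Dg)$, the splitting
$H\oplus_<L_i\oplus_<G$ is dominated, and $H\oplus L_i$ is contracted. So the
proof of Proposition~\ref{prop:ph} applies. For small $\ep$ and every
$1\le i\le d$, it gives a dominated splitting $E^{(i)}\oplus_<F^{(i)}$ for the
same map $f$, with $E^{(i)}$ contracted and of dimension $i$. It also shows
that $f$ is partially hyperbolic with $E^s_f=E^{(d)}$ and $E^{cu}_f=F^{(d)}$.
By (D1), the lines $E^{(1)}$ and $E^{(i)}\cap F^{(i-1)}$, for $2\le i\le d$,
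give the splitting in (2). Finally, for $i=d$ we again have
$E^s_g\ti\bbR=\bbR Z\oplus E$ over $U$. Section~\ref{sec:incoherent} therefore
proves (3) word for word, with $a$ the contraction rate along $L_d$.
\end{proof}

\section{Repeated switching}\label{sec:multi}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Starting from $f_0=g$, we construct maps $f_j$ of $M_j=M\ti\bbT^j$ for
$1\le j\le d$. To obtain $f_j$, apply Proposition~\ref{prop:high} to $f_{j-1}$
with a constant $\lam_j$ which is also less than $\min m(Dg)$.

If $j<d$, pass to the double cover of the new circle and take the lift which
preserves $M_{j-1}\ti\{0\}$. The $d$ stable line bundles are orientable over
$M_{j-1}\ti\{0\}$, by part (2) of the proposition. Transporting an orientation
twice around the circle brings it back to itself, so they are orientable on
the double cover. The lifted map preserves these orientations over
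$M_{j-1}\ti\{0\}$, and hence everywhere by continuity. Thus the proposition
can be applied again.

The map $f=f_d$ is partially hyperbolic, $\dim E^s_f=d$, and no foliation is
tangent to $E^{cu}_f$. Near $M\ti\{0\}$,
\[
  f(x,z_1,\dots,z_d)=(g(x),\lam_1z_1,\dots,\lam_dz_d).
\]
So $(0\ti\bbR^d)\oplus_<(TM\ti0)$ is a dominated splitting over $M\ti\{0\}$.
By (D1), $E^{cu}_f=TM\ti0$ there, and $M\ti\{0\}$ is a cu-submanifold.
\end{proof}

\end{document}
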